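\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{fact}[thm]{Fact}
\newtheorem{question}[thm]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\numberwithin{equation}{section}

\begin{document}

\title{Localizing the Periods of Locally Exponential Lie Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a version of Pestov's enlargeability theorem for arbitrary locally exponential Lie algebras. Such an algebra is enlargeable if it contains a dense directed union of closed enlargeable subalgebras whose exponential maps are injective and open on a common neighborhood of $0$. This removes the uniform continuity and uniform smoothness hypotheses from a theorem of Goldbring. For large classes of algebras, including all BCH-Lie algebras, injectivity alone suffices. We also show that every locally exponential Lie algebra with a dense locally finite subalgebra is enlargeable.
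\end{abstract}

\maketitle

\section{Introduction}

A Banach-Lie algebra need not be \emph{enlargeable}, that is, it need not be the Lie algebra of a Banach-Lie group \cite{EK}. Pestov \cite{P} discovered that enlargeability can be tested on subalgebras. His proof used nonstandard hulls, and Belti\c{t}\u{a} \cite{B} later found a standard one.

\begin{thm}[Pestov]\label{T:pestov}
Let $\HH$ be a directed family of closed subalgebras, with dense union, in a Banach-Lie algebra $\g$. Assume that each $\h\in\HH$ is the Lie algebra of a simply connected Banach-Lie group $H$, and that there is a single $0$-neighborhood $V\subseteq\g$ such that each $\exp_H$ is injective on $V\cap\h$. Then $\g$ is enlargeable.
\end{thm}

Beyond Banach spaces, the natural setting for this theorem is the class of \emph{locally exponential} Lie algebras. These carry a smooth local multiplication $x*y$ in exponential coordinates, and they are called enlargeable if they come from a locally exponential Lie group. Extending Theorem \ref{T:pestov} to this class is Problem VI.6 of Neeb's survey \cite{N}, and it is posed again as Problem 15.5.37 in the 2026 monograph of Gl\"ockner and Neeb \cite{GN}.

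Let $\g$ be locally exponential, let $\HH$ be a directed family of closed subalgebras, and let $V\subseteq\g$ be an open $0$-neighborhood. Pestov's hypotheses become:
\begin{enumerate}
\item the union of $\HH$ is dense;
\item each $\h\in\HH$ is the Lie algebra of a locally exponential Lie group $H$;
\item for these groups, $\exp_H$ is injective on $V\cap\h$.
\end{enumerate}
The closest earlier result is due to Goldbring \cite[Section 5]{Go}. He proved that $\g$ is enlargeable if, for some continuous seminorm $p$, all three of the following also hold:
\begin{enumerate}
\item[(4)] $V$ is symmetric, $*$ is defined on $V\times V$, and for each $\h$ the products $\exp_H(x)\exp_H(y)$ with $x,y\in\h$ and $p(x),p(y)<1$ lie in a symmetric open subset of $H$ contained in $\exp_H(V\cap\h)$;
\item[(5)] $*$ is defined and uniformly continuous on $\{p<1\}\times\{p<1\}$;
\item[(6)] $*$ is ``uniformly smooth at finite points'', a nonstandard strengthening of smoothness.
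\end{enumerate}
(He also allows a nonstandard finiteness condition in place of (5).) He asked whether (4) can be removed, and whether Pestov's corollary on dense locally finite or locally solvable subalgebras can be extended.

To state our theorem, put $\g^{(0)}:=\g$ and let $\g^{(k+1)}$ be the closed span of $[\g^{(k)},\g^{(k)}]$. We call $\g$ \emph{BCH} if the Baker-Campbell-Hausdorff series converges to $x*y$ for $x,y$ near $0$. We call $\g$ \emph{spectrally bounded} if there is a $0$-neighborhood $B$ such that the sequence $((\ad x)^ny)_{n}$ is bounded for every $x\in B$ and $y\in\g$.

\begin{thm}\label{T:main}
Suppose that (1)--(3) hold. Then any \emph{one} of the following conditions implies that $\g$ is enlargeable:
\begin{enumerate}
\item[(a)] each map $\exp_H:V\cap\h\to H$ is open;
\item[(b)] condition (4);
\item[(c)] condition (5);
\item[(d)] for some $k\geq0$, the algebra $\g^{(k)}$ is BCH or spectrally bounded;
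\item[(e)] for some $k\geq0$, every $\h^{(k)}$ with $\h\in\HH$ is a Banach space.
\end{enumerate}
\end{thm}

Part (a) places no restriction on $\g$. It asks only that $V$ give an exponential chart for every $H$. In the Banach case this is automatic after shrinking $V$, so (a) extends Theorem \ref{T:pestov} to all locally exponential Lie algebras. Part (b) removes (5) and (6) from Goldbring's theorem, and part (c) removes (4) and (6). We also prove, with no further hypothesis, that $\g$ is enlargeable if it has a dense locally finite subalgebra (Corollary \ref{C:locfin}).

We do not settle whether (1)--(3) suffice when none of (a)--(e) holds. Example \ref{E:unstable} shows that (a) and (4) are not consequences of (1)--(3), even for nuclear Fr\'echet algebras.

Conditions (5) and (6) serve in \cite{Go} to make a nonstandard hull locally exponential. We form no hull. A failure of enlargeability is witnessed by small nonzero \emph{periods}, and each period is produced by a finite computation in the local group. We show that the result of this computation does not change when its inputs are perturbed, so the computation can be moved into one member of $\HH$. The description of enlargeability by such computations goes back to Mal'cev \cite{M}; see also \cite{EK,Sw,DG}, and \cite{FM} for its relation to monodromy.

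All Lie algebras are real, Hausdorff and locally convex, with continuous bracket. They need not be complete. Subalgebras carry the induced topology, and smoothness is understood as in \cite{N}.

\section{Local Groups in Exponential Coordinates}

In this section we fix notation and collect the calculus that we need.

\begin{df}
A Lie algebra $\g$ is \textbf{locally exponential} if some convex, balanced, open $0$-neighborhood $U$ carries the structure of a local Lie group, with identity $0$ and product $*$, such that:
\begin{enumerate}
\item[(E1)] $sx*tx$ is defined and equals $(s+t)x$ whenever $x\in U$ and $|s|,|t|,|s+t|\leq1$;
\item[(E2)] the Lie algebra of this local group is $\g$.
\end{enumerate}
A Lie group is \textbf{locally exponential} if it has a smooth exponential function which is a local diffeomorphism at $0$.
\end{df}

From now on $\g$ is locally exponential. By (E1), the inverse of $x$ is $-x$. Fix a convex, balanced, open $0$-neighborhood $U_0\subseteq U$ in which all products of at most eight elements are defined, with every bracketing. Such products do not depend on the bracketing. We call a convex, balanced, open $0$-neighborhood $W$ \textbf{small} if all products of at most eight elements of $W$ lie in $U_0$. The small neighborhoods form a base at $0$.

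For $x\in U_0$, let $\kappa(x)$ be the derivative at $x$ of the map $y\mapsto(-x)*y$. It is a linear homeomorphism of $\g$. The \emph{left logarithmic derivative} of a smooth curve $u$ in $U_0$ is $\delta u:=\kappa(u)\dot u$. The following formulas are standard; see \cite[Sections II and IV.2]{N} and \cite{GN}.

\begin{fact}\label{F:calc}
\
\begin{enumerate}
\item[(i)] Each $x\in\g$ generates a one-parameter group $e^{t\ad x}$ of automorphisms of $\g$, with
$$\tfrac{d}{dt}e^{t\ad x}v=e^{t\ad x}[x,v]=[x,e^{t\ad x}v].$$
The map $(x,v)\mapsto e^{\ad x}v$ is smooth. If $x,y,x*y\in U_0$, then $e^{\ad(x*y)}=e^{\ad x}e^{\ad y}$.
\item[(ii)] For $x\in U_0$ we have $\kappa(x)v=\int_0^1e^{-s\ad x}v\,ds$. Consequently $\kappa(x)[x,v]=v-e^{-\ad x}v$.
\item[(iii)] If $u$, $v$ and $u*v$ are smooth curves in $U_0$, then $\delta(u*v)=e^{-\ad v}\delta u+\delta v$.
\item[(iv)] If a Lie group $H$ has a smooth exponential function and $u$ is a smooth curve in its Lie algebra, then the left logarithmic derivative of $\exp_H u$ is $\int_0^1\Ad(\exp_H(-su))\dot u\,ds$.
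\end{enumerate}
\end{fact}

In particular, if $W$ is small and $x,y\in W$, then the curve $z(t)=x*ty$, $0\leq t\leq1$, satisfies $\delta z=y$. The next two lemmas are also standard, and we include their short proofs.

\begin{lemma}\label{L:unique}
\
\begin{enumerate}
\item[(i)] A smooth curve $v$ in $\g$ with $\dot v=[x,v]$ satisfies $v(t)=e^{t\ad x}v(0)$.
\item[(ii)] Let $u$, $v$ and $u*(-v)$ be smooth curves in $U_0$, defined on an interval. If $\delta u=\delta v$ and $u,v$ agree at one point, then $u=v$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), the curve $e^{-t\ad x}v(t)$ has derivative $0$. In (ii), put $w:=u*(-v)$. Then $\delta u=e^{-\ad v}\delta w+\delta v$, so $\delta w=0$ and $w$ is constant.
\end{proof}

\begin{lemma}\label{L:functor}
Let $\varphi:\g\to\g'$ be a continuous homomorphism of locally exponential Lie algebras. For all $x,y$ near $0$ in $\g$,
$$\varphi(x*y)=\varphi(x)*\varphi(y)\qquad\text{and}\qquad x*y*(-x)=e^{\ad x}y.$$
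\end{lemma}

\begin{proof}
Lemma \ref{L:unique}(i) gives $\varphi\circ e^{t\ad x}=e^{t\ad\varphi(x)}\circ\varphi$. By Fact \ref{F:calc}(ii), $\delta(\varphi\circ u)=\varphi(\delta u)$ for curves $u$ near $0$. Thus the curves $\varphi(x*ty)$ and $\varphi(x)*t\varphi(y)$ both have logarithmic derivative $\varphi(y)$. Likewise, $x*ty*(-x)$ and $te^{\ad x}y$ both have logarithmic derivative $e^{\ad x}y$. Now apply Lemma \ref{L:unique}(ii).
\end{proof}

Taking $\varphi$ to be the identity, we see that the germ of $*$ at $(0,0)$ depends only on $\g$.

\begin{df}
A family $\HH$ of closed subalgebras of $\g$ is \textbf{stable} if there is a $0$-neighborhood $N\subseteq U_0$ such that $x*y\in\h$ for all $\h\in\HH$ and all $x,y\in N\cap\h$.
\end{df}

We may take $N$ convex, balanced and open. Restricting the local group to $N\cap\h$ then makes each $\h\in\HH$ locally exponential. Suppose we restrict the local group of $\g$ to $N$ and choose a neighborhood $W$ which is small for this restriction. Then $W$ is small for $\g$, and $W\cap\h$ is small for every $\h\in\HH$. We call such a $W$ \textbf{adapted} to $\HH$. The adapted neighborhoods form a base at $0$.

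\section{Periods}

In this section we express the obstruction to enlargeability in terms of words, and show that it is carried by $\g^{(1)}$.

\begin{df}
A \textbf{local morphism} from $\g$ to an abstract group $\Gamma$ is a map $f:\g\to\Gamma$ such that $f(nx)=f(x)^n$ for all $x\in\g$ and $n\geq1$, and $f(x*y)=f(x)f(y)$ for all $x,y$ near $0$. An element $z\in\g$ is a \textbf{period} if $f(z)=1$ for every local morphism $f$. The set of periods is denoted by $\Pi(\g)$.
\end{df}

Suppose $f_0$ is defined and multiplicative near $0$. By (E1), $f_0(x/n)^n$ is independent of $n$ for large $n$, and this formula defines the unique local morphism with the same germ as $f_0$.

The map $x\mapsto e^{\ad x}$ is a local morphism. By Lemma \ref{L:functor}, so is the exponential function of any locally exponential Lie group with Lie algebra $\g$. The same lemma shows that continuous homomorphisms of locally exponential Lie algebras send periods to periods.

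A local morphism is required to be multiplicative only on a neighborhood depending on it. In fact any small neighborhood will do.

\begin{lemma}\label{L:grid}
If $f$ is a local morphism and $W$ is small, then $f(x*y)=f(x)f(y)$ for all $x,y\in W$.
\end{lemma}

\begin{proof}
Let $N$ be a $0$-neighborhood such that $f$ is multiplicative on $N\times N$. Define $\sigma:[0,1]^2\to U_0$ by $\sigma(s,t):=s(x*ty)$, and put $d(a,b):=(-\sigma(a))*\sigma(b)$. The map $d$ is continuous and vanishes on the diagonal. By compactness, we can divide $[0,1]^2$ into $n^2$ equal squares so that $d(a,b)\in N$ whenever $a,b$ lie in one square. For vertices $a,b,c$ of one square we have $d(a,b)*d(b,c)=d(a,c)$, and so
$$f(d(a,b))f(d(b,c))=f(d(a,c)).$$

Label each edge $a\to b$ of the grid by $f(d(a,b))$. It follows that the ordered product of the labels is the same along all monotone grid paths from $(0,0)$ to $(1,1)$. By (E1), the boundary path through $(1,0)$ gives $f(x/n)^nf(y/n)^n=f(x)f(y)$. The boundary path through $(0,1)$ gives $f((x*y)/n)^n=f(x*y)$.
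\end{proof}

Fix a small $W$. A \emph{word} is a nonempty finite sequence of elements of $W$. A \emph{contraction} replaces two adjacent letters $x,y$ by $x*y$, provided $x*y\in W$. An \emph{expansion} is the reverse move. It replaces a letter $u$ by the two letters $a,(-a)*u$, both in $W$, and we call $a$ its \emph{parameter}. Two words are \emph{equivalent} if a finite chain of moves joins them.

The equivalence classes form a group $\Gamma_W$ under concatenation, whose identity is the class of $(0)$. By (E1), the map sending $x\in W$ to the class of $(x)$ extends to a local morphism $f_W:\g\to\Gamma_W$. By Lemma \ref{L:grid}, $f_W$ is \emph{universal}: every local morphism is the composite of $f_W$ with a unique group homomorphism. This proves the following.

\begin{lemma}\label{L:words}
We have $\Pi(\g)=f_W^{-1}(1)$. Thus, if $z/n\in W$, then $z$ is a period if and only if the word $(z/n,\ldots,z/n)$ of length $n$ is equivalent to $(0)$.
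\end{lemma}

We use the usual method of passing from a local to a global Lie group.

\begin{fact}[{\cite[Theorem II.2.1 and Corollary II.2.2]{N}}]\label{F:global}
Let $M$ be a symmetric subset of a group $\Gamma$ which contains $1$ and carries a manifold structure with smooth inversion. Let $M'\subseteq M$ be a symmetric open neighborhood of $1$ which generates $\Gamma$, and suppose that multiplication is a smooth map $M'\times M'\to M$. Then $\Gamma$ has a Lie group structure which agrees with that of $M$ on an open neighborhood of $1$.
\end{fact}

The next proposition is a combinatorial form of the known criterion that $\g$ is enlargeable exactly when its period group is discrete; see \cite{EK} and \cite[Section VI.1]{N}.

\begin{prop}\label{P:criterion}
$\g$ is enlargeable if and only if $0$ is isolated in $\Pi(\g)$.
\end{prop}

\begin{proof}
If $G$ is a locally exponential Lie group with Lie algebra $\g$, then $\exp_G$ is a local morphism which is injective near $0$. Hence $0$ is isolated in $\Pi(\g)$.

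Conversely, choose small $W,W',W''$ with $W\cap\Pi(\g)=\{0\}$, $W'*W'\subseteq W$ and $W''*W''\subseteq W'$. Put $f:=f_W$. If $x,y\in W'$ and $f(x)=f(y)$, then $(-x)*y\in W\cap\Pi(\g)$, so $x=y$. Fact \ref{F:global} therefore applies to $M:=f(W')$ and $M':=f(W'')$. It makes $\Gamma_W$ a Lie group for which $f$ is a local diffeomorphism at $0$, and the Lie algebra of this group is $\g$ by (E2). The identity $f(x)=f(x/n)^n$ and (E1) show that $f$ is smooth and that each $t\mapsto f(tx)$ is a one-parameter group. So $f$ is the exponential function of $\Gamma_W$.
\end{proof}

\begin{prop}\label{P:derived}
For every $k$, the algebra $\g^{(k)}$ is locally exponential and $\Pi(\g)=\Pi(\g^{(k)})$. In particular, $\Pi(\g)=\{0\}$ if $\g$ is solvable.
\end{prop}

The enlargeability of solvable Banach-Lie algebras is due to \'Swierczkowski \cite{Sw}.

\begin{proof}
It suffices to treat $k=1$. Let $\mathcal N$ be the family of closed ideals $\g^{(1)}+F$, where $F$ is a finite-dimensional subspace. Lemma \ref{L:functor}, applied to the abelian quotient $\g/\g^{(1)}$, shows that $x*y-x-y\in\g^{(1)}$ for $x,y$ near $0$. Hence $\mathcal N$ is stable. In particular $\g^{(1)}$ is locally exponential, and $\Pi(\g^{(1)})\subseteq\Pi(\g)$.

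Let $z\in\Pi(\g)$ and let $W$ be adapted to $\mathcal N$. The chain of words provided by Lemma \ref{L:words} involves finitely many letters. These all lie in some $\fk\in\mathcal N$, so $z\in\Pi(\fk)$. By induction on $\dim(\fk/\g^{(1)})$, it remains to prove that $\Pi(\fk)\subseteq\Pi(\fn)$ whenever $\fn\in\mathcal N$ has codimension one in $\fk$.

Choose a continuous functional $\lambda$ on $\fk$ with kernel $\fn$, and $c\in\fk$ with $\lambda(c)=1$. Since $\lambda$ is a local morphism to $\R$, we have $\Pi(\fk)\subseteq\fn$. The maps $e^{t\ad c}$ on $\fk$ preserve $\lambda$, so they restrict to automorphisms $\alpha_t$ of $\fn$. Let $f:\fn\to\Gamma$ be a universal local morphism. Universality gives an action $\hat\alpha$ of $\R$ on $\Gamma$ with $\hat\alpha_t\circ f=f\circ\alpha_t$.

For $x\in\fk$ near $0$, put $\nu(x):=x*(-\lambda(x)c)\in\fn$. If $x,y$ are near $0$ and $s:=\lambda(x)$, then Lemma \ref{L:functor} gives
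$$\nu(x*y)=\nu(x)*\big(sc*\nu(y)*(-sc)\big)=\nu(x)*\alpha_s(\nu(y)).$$
Hence $x\mapsto(f(\nu(x)),\lambda(x))$ is multiplicative near $0$ as a map into $\Gamma\rtimes_{\hat\alpha}\R$. Its germ extends to a local morphism on $\fk$, whose restriction to $\fn$ is $x\mapsto(f(x),0)$. Every $z\in\Pi(\fk)$ therefore satisfies $f(z)=1$, that is, $z\in\Pi(\fn)$.
\end{proof}

\section{Stable Families of Subalgebras}

We now give several conditions under which a family is stable. The first is necessary and sufficient for families satisfying (2).

\begin{lemma}\label{L:open}
Let $\HH$ be a family of closed subalgebras satisfying (2). Then $\HH$ is stable if and only if there is an open $0$-neighborhood $V\subseteq\g$ such that all the maps $\exp_H:V\cap\h\to H$ are open.
\end{lemma}

\begin{proof}
Suppose $\HH$ is stable and $W$ is adapted to it. By Lemma \ref{L:grid}, $\exp_H(z*v)=\exp_H(z)\exp_H(v)$ for $z,v\in W\cap\h$. Letting $v$ vary near $0$, we see that $\exp_H$ is open on $W\cap\h$.

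Conversely, suppose $V$ is given, and choose a small $W$ with $W*W\subseteq V$. Fix $\h\in\HH$. By Lemma \ref{L:unique}(i), $\Ad(\exp_Hu)$ is the restriction of $e^{\ad u}$ for each $u\in\h$. So by Fact \ref{F:calc}(iv), for a smooth curve $u$ in $U_0\cap\h$, the left logarithmic derivative of $\exp_Hu$ is $\delta u$.

Let $x,y\in W\cap\h$ and $z(t):=x*ty$. The set $T:=\{t\in[0,1]\mid z(t)\in\h\}$ is closed and contains $0$. It suffices to show that it is open in $[0,1]$. Let $t_0\in T$ and $z_0:=z(t_0)$. Write $\log_H$ for the inverse of $\exp_H$ near the identity. On a convex open neighborhood $O\subseteq U_0\cap V\cap\h$ of $z_0$ in $\h$, we can define the smooth map
$$\eta(u):=\log_H\big(\exp_H(z_0)^{-1}\exp_H(u)\big).$$
Shrink $O$ so that $\eta(O)$ and $(-z_0)*O$ lie in $W$. If $u$ is a line segment in $O$ starting at $z_0$, then the preceding paragraph and left invariance give
$$\delta(\eta\circ u)=\delta u=\delta((-z_0)*u).$$
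By Lemma \ref{L:unique}(ii), $\eta(u)=(-z_0)*u$ for all $u\in O$.

Since $\exp_H(O)$ is open, $\eta(O)$ is a $0$-neighborhood in $\h$. So for $t$ near $t_0$ there is $u\in O$ with $(t-t_0)y=(-z_0)*u$. Then $z(t)=z_0*((t-t_0)y)=u\in\h$, as required.
\end{proof}

\begin{lemma}\label{L:banach}
The family of all subalgebras of $\g$ which are Banach spaces is stable.
\end{lemma}

\begin{proof}
Let $\h$ be such a subalgebra. It is complete, hence closed. For $u\in\h$, Lemma \ref{L:unique}(i) shows that $e^{t\ad u}$ is given on $\h$ by the exponential series. So for $u\in U_0\cap\h$, the map $\kappa(u)$ restricts to the bounded operator
$$\kappa_\h(u)=\sum_{n\geq0}\frac{(-\ad u|_\h)^n}{(n+1)!}.$$
This operator is bounded below, because $\kappa(u)$ is a homeomorphism of $\g$. The set of $t\in[0,1]$ for which $\kappa_\h(tu)$ is invertible is open and contains $0$. It is also closed, since a norm limit of invertible operators is invertible if it is bounded below. Thus $\kappa_\h(u)$ is invertible.

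Now let $W$ be small, let $x,y\in W\cap\h$, and put $z(t):=x*ty$. Suppose $z(t_0)\in\h$. The equation $\dot u=\kappa_\h(u)^{-1}y$ has a local solution in the Banach space $\h$ with $u(t_0)=z(t_0)$. Since $\delta u=y=\delta z$, we have $u=z$ near $t_0$. So the set of $t\in[0,1]$ with $z(t)\in\h$ is open and closed, and $x*y\in\h$.
\end{proof}

\begin{lemma}\label{L:spectral}
If $\g$ is BCH or spectrally bounded, then the family of all closed subalgebras of $\g$ is stable.
\end{lemma}

\begin{proof}
The BCH case is clear, since the partial sums of the series are Lie polynomials. For the other case we adapt the classical integral form of the BCH formula. Let $B$ witness spectral boundedness, and choose a small $W$ with $W*W\subseteq\frac12B$.

Let $z\in W*W$ and $y\in\g$. The sequence $2^n(\ad z)^ny$ is bounded, and the maps $e^{s\ad z}$ are equicontinuous for $s$ in a compact interval. Taylor's formula therefore gives
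\begin{equation}\label{E:series}
e^{t\ad z}y=\sum_{n\geq0}\frac{t^n}{n!}(\ad z)^ny\qquad(t\in\R).
\end{equation}
Let $A$ be the Banach algebra of real power series $a=\sum a_nw^n$ with $\|a\|:=\sum|a_n|2^{-n}<\infty$. The formula $\Lambda(a):=\sum a_n(\ad z)^ny$ defines a continuous linear map from $A$ to the completion of $\g$, and $\Lambda(e^{mw})=e^{m\ad z}y$.

The series $K:=(1-e^{-w})/w$ satisfies $\|K-1\|<1$, so it is invertible in $A$. Extend $\kappa(z)$ to the completion. By \eqref{E:series} and Fact \ref{F:calc}(ii), $\kappa(z)\Lambda(a)=\Lambda(Ka)$ for monomials $a$, hence for all $a\in A$. So $\kappa(z)^{-1}y=\Lambda(K^{-1})$. Moreover $\|e^w-1\|=\sqrt e-1<1$, so $w=\log(1+(e^w-1))$ is a limit of polynomials in $e^w$. These polynomials are therefore dense in $A$, and
\begin{equation}\label{E:span}
\kappa(z)^{-1}y\in\overline{\operatorname{span}}\,\{e^{m\ad z}y\mid m=0,1,2,\ldots\}.
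\end{equation}

Now let $\h$ be a closed subalgebra, let $x,y\in W\cap\h$, and put $z(t):=x*ty$. By \eqref{E:series}, $e^{\ad z(t)}=e^{\ad x}e^{t\ad y}$ maps $\h$ into itself. By \eqref{E:span}, $\dot z(t)=\kappa(z(t))^{-1}y\in\h$ for all $t\in[0,1]$. Thus $z$ is constant modulo $\h$, and $x*y\in\h$.
\end{proof}

Goldbring's condition (5) turns out to be a special case.

\begin{lemma}\label{L:uniform}
If $*$ is uniformly continuous on a neighborhood of $(0,0)$, then $\g$ is spectrally bounded.
\end{lemma}

\begin{proof}
Choose a continuous seminorm $p$ such that, on $\{p<1\}\times\{p<1\}$, the product is uniformly continuous and $(x*y)*(-x)=e^{\ad x}y$. As $x\to0$, we have $x*y-y\to0$ uniformly on $\{y\mid p(y)\leq\frac12\}$. Using uniform continuity again, we get $e^{\ad x}y-y\to0$ uniformly on this set. The last expression is linear in $y$. So for each continuous seminorm $q$ there is a balanced $0$-neighborhood $N_q\subseteq U_0$ such that
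$$q(e^{\ad x}y-y)\leq p(y)\qquad(x\in N_q,\ y\in\g).$$
Integrating, we also get $q(\kappa(x)y-y)\leq p(y)$. By Fact \ref{F:calc}(ii), $[x,y]=(y-e^{-\ad x}y)-(\kappa(x)-1)[x,y]$. Hence
\begin{equation}\label{E:bracket}
q([x,y])\leq p(y)+p([x,y])\qquad(x\in N_q,\ y\in\g).
\end{equation}

Let $x\in B:=N_{2p}$. Then \eqref{E:bracket} with $q=2p$ gives $p([x,y])\leq p(y)$ for all $y$. Given any $q$, choose $\epsilon\in(0,1]$ with $\epsilon x\in N_q$. Then \eqref{E:bracket} gives $\epsilon q([x,y])\leq2p(y)$ for all $y$. Therefore $q((\ad x)^{n+1}y)\leq2p(y)/\epsilon$ for all $n\geq0$.
\end{proof}

Stability does not follow from Pestov's hypotheses.

\begin{ex}\label{E:unstable}
Let $C$ be the circle $|w-2i|=1$ in $\mathbb C$. Let $E$ be the space of smooth functions $C\to\mathbb C$ which vanish to infinite order at $i$ and $3i$, regarded as a real nuclear Fr\'echet space. Let $F\subseteq E$ be the closed subspace of functions which extend continuously to the disc bounded by $C$ and holomorphically to its interior. It contains
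$$\psi(w):=\exp\big(-(1+\zeta)^{-1/2}-(1-\zeta)^{-1/2}\big),\qquad\zeta:=(w-2i)/i,$$
and $\psi(2i)\neq0$.

Let $G:=(\prod_{n\geq1}E)\rtimes\R$, where $t\in\R$ acts on the $n$th factor as multiplication by $e^{ntw}$, and let $\g$ be its Lie algebra. With $b(u):=u/(e^u-1)$, we have
$$\exp_G((v_n)_n,t)=((v_n/b(ntw))_n,t).$$
The poles of $b$ are the nonzero multiples of $2\pi i$, and for $w\in C$ their distance from $ntw$ is at least $|\operatorname{Re}w|$. So for fixed $n$ and bounded $t$, each derivative of $(t,w)\mapsto b(ntw)$ is $O(|\operatorname{Re}w|^{-m})$ for some $m$. Since functions in $E$ are flat where $\operatorname{Re}w=0$, the map $(t,v)\mapsto b(ntw)v$ is smooth from $\R\times E$ to $E$. Thus $\exp_G$ is a diffeomorphism.

Put $H_n:=(E^{n-1}\times F\times0\times\cdots)\rtimes\R$. The Lie algebras $\h_n$ of these groups form an increasing sequence of closed subalgebras with dense union. Each $\exp_{H_n}$ is injective. It restricts to a diffeomorphism of $\{|t|<2/n\}$, because $b(ntw)$ has no poles in the closed disc for such $t$. So (1)--(3) hold for every $V$.

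Let $v$ have $\psi$ in the $n$th place and $0$ elsewhere. For $\epsilon>0$, the $n$th coordinate of $(\epsilon v,0)*(0,\pi/n)$ is $\epsilon b(\pi w)\psi$. This function has a pole at $2i$, so it is not in $F$. Both factors lie in any given $0$-neighborhood if we first take $n$ large and then $\epsilon$ small. Hence $\{\h_n\}$ is not stable. For every $V$, condition (a) fails by Lemma \ref{L:open}, and (4) fails because the corresponding product in $H_n$ is not in the image of $\exp_{H_n}$. On the other hand $\g^{(1)}$ is abelian, so this family is covered by (d).
\end{ex}

\section{Localizing Periods and Enlargeability}

The main theorem rests on the following description of the small periods. No enlargeability is assumed in it.

\begin{thm}\label{T:periods}
Let $\HH$ be a stable directed family of closed subalgebras of $\g$ with dense union, and let $W$ be adapted to $\HH$. Then
$$\Pi(\g)\cap W=\bigcup_{\h\in\HH}\Pi(\h)\cap W.$$
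\end{thm}

\begin{proof}
The inclusion $\supseteq$ holds because homomorphisms preserve periods. Let $z\in\Pi(\g)\cap W$. By Lemma \ref{L:words}, there is a chain of moves from $(0)$ to $(z)$. Let $a=(a_1,\ldots,a_r)$ list the parameters of its expansions.

For $b\in\g^r$ near $a$, start from $(0)$ and perform the same moves at the same positions, using $b_j$ as the parameter of the $j$th expansion. By induction along the chain, each letter is a smooth function of $b$. There are finitely many letters and $W$ is open, so all letters remain in $W$ for $b$ in some convex open neighborhood $\Omega$ of $a$. For $b\in\Omega$ we thus obtain a chain from $(0)$ to a one-letter word $(\zeta(b))$, where $\zeta(a)=z$.

We claim that $\zeta$ is constant. Let $b$ move along a line segment in $\Omega$. Each word in the chain becomes a tuple $(u_1,\ldots,u_n)$ of smooth curves, to which we attach the curve
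$$\theta(u_1,\ldots,u_n):=\sum_{j=1}^ne^{-\ad u_n}\cdots e^{-\ad u_{j+1}}\,\delta u_j.$$
By Fact \ref{F:calc},
$$\delta(u_j*u_{j+1})=e^{-\ad u_{j+1}}\delta u_j+\delta u_{j+1},\qquad e^{-\ad(u_j*u_{j+1})}=e^{-\ad u_{j+1}}e^{-\ad u_j}.$$
So $\theta$ is unchanged by contractions, and hence by expansions. It vanishes on the first word $(0)$. On the last word it equals $\kappa(\zeta)\dot\zeta$. Thus $\dot\zeta=0$, proving the claim.

Since $\HH$ is directed with dense union, there are $\h\in\HH$ and $b\in\Omega\cap\h^r$. By stability, every letter in the chain belonging to $b$ lies in $W\cap\h$. This chain ends at $(\zeta(b))=(z)$. Hence $z\in\h$, and Lemma \ref{L:words}, applied to $\h$ and $W\cap\h$, gives $z\in\Pi(\h)$.
\end{proof}

\begin{thm}\label{T:general}
Suppose that (1)--(3) hold and that, for some $k\geq0$, the family $\{\h^{(k)}\mid\h\in\HH\}$ is stable in $\g^{(k)}$. Then $\g$ is enlargeable.
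\end{thm}

\begin{proof}
The family $\{\h^{(k)}\}$ is directed. Its union is dense in $\g^{(k)}$, by induction on $k$ and continuity of the bracket. Let $W\subseteq V\cap\g^{(k)}$ be adapted to it, and let $z\in\Pi(\g^{(k)})\cap W$. By Theorem \ref{T:periods}, $z\in\Pi(\h^{(k)})\subseteq\Pi(\h)$ for some $\h\in\HH$. Then $\exp_H(z)=1$, so $z=0$ by (3). Thus $0$ is isolated in $\Pi(\g^{(k)})$, which equals $\Pi(\g)$ by Proposition \ref{P:derived}. Now apply Proposition \ref{P:criterion}.
\end{proof}

For part (b) we use the consequence of (4) recorded by Goldbring, who attributes it to Gl\"ockner and Neeb.

\begin{fact}[{\cite[Section 5]{Go}}]\label{F:four}
Assume (1)--(4). If $\h\in\HH$, $x,y\in\h$ and $p(x),p(y)<1$, then $x*y$ is the element of $V\cap\h$ whose exponential is $\exp_H(x)\exp_H(y)$. In particular, $\HH$ is stable.
\end{fact}

\begin{proof}[Proof of Theorem \ref{T:main}]
We check the stability hypothesis of Theorem \ref{T:general}. In cases (a), (b) and (c) it holds with $k=0$: use Lemma \ref{L:open} for (a), Fact \ref{F:four} for (b), and Lemmas \ref{L:uniform} and \ref{L:spectral} for (c). In cases (d) and (e), apply Lemma \ref{L:spectral} and Lemma \ref{L:banach}, respectively, to $\g^{(k)}$.
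\end{proof}

If $\g$ is enlargeable, then the family $\{\g\}$ satisfies (1)--(3) and (a) for a suitable $V$. So the existence of a family with these properties characterizes enlargeability. Also, the \emph{strong} locally exponential Lie algebras of \cite{Go} have a uniformly continuous product. By (c), condition (4) can therefore be deleted from Goldbring's corollary on those algebras.

We turn to the last question of \cite{Go}. A Lie algebra is \emph{locally finite} if its finitely generated subalgebras are finite-dimensional, and \emph{locally solvable} if they are solvable. The Banach cases of the next two corollaries are due to Pestov \cite{P}.

\begin{cor}\label{C:locfin}
Every locally exponential Lie algebra with a dense locally finite subalgebra is enlargeable.
\end{cor}

\begin{proof}
Let $\fs\subseteq\g$ be dense and locally finite. The family $\HH$ of finite-dimensional subalgebras of $\fs$ is directed and has dense union. It is stable by Lemma \ref{L:banach}. Let $W$ be adapted to $\HH$ and let $z\in\Pi(\g)\cap W$. Since $e^{\ad z}=1$ and $\kappa(z)$ is injective, Fact \ref{F:calc}(ii) shows that $z$ is central. By Theorem \ref{T:periods}, $z\in\Pi(\h)$ for some $\h\in\HH$.

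By Ado's theorem \cite[Chapter I, \S7]{Bo}, $\h$ has a faithful finite-dimensional representation $\rho$ in which the largest nilpotent ideal, and hence the center, acts by nilpotent matrices. The map $x\mapsto e^{\rho(x)}$ is a local morphism, so $e^{\rho(z)}=1$. As $\rho(z)$ is nilpotent, this forces $z=0$. Now apply Proposition \ref{P:criterion}.
\end{proof}

\begin{cor}\label{C:locsolv}
Suppose $\g$ has a dense locally solvable subalgebra, and some $\g^{(k)}$ is BCH or spectrally bounded. Then $\g$ is enlargeable.
\end{cor}

\begin{proof}
Let $\HH$ consist of the closures of the finitely generated subalgebras of the given subalgebra. The algebras $\h^{(k)}$, $\h\in\HH$, are solvable and form a directed family with dense union in $\g^{(k)}$. This family is stable by Lemma \ref{L:spectral}, and its members have no nonzero periods by Proposition \ref{P:derived}. By Theorem \ref{T:periods}, $0$ is isolated in $\Pi(\g^{(k)})=\Pi(\g)$.
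\end{proof}

The following remains open.

\begin{question}
Do (1)--(3) always imply that $\g$ is enlargeable? By Theorem \ref{T:general}, in a counterexample the family $\{\h^{(k)}\mid\h\in\HH\}$ would have to be unstable for every $k$. Similarly, can the hypothesis on $\g^{(k)}$ be dropped from Corollary \ref{C:locsolv}?
\end{question}

\end{document}
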